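\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\Fou}{\mathfrak F}
\newcommand{\sR}{\mathsf R}
\newcommand{\one}{\mathbf 1}
\newcommand{\CC}{\mathbb C}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\grad}{grad}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Inversion symmetry in all genera]{Fourier transform and inversion symmetry in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Dubrovin's inversion symmetry to all cohomological field theories with isotropic unit, and show that it acts on the total descendant potential as the Fourier transform in one variable. This yields a proof, in all genera, of the conjecture of Liu, Xu, and Zhang on the free energies of inverted Frobenius manifolds. More generally, two semisimple conformal Frobenius manifolds have the same Stokes data if and only if their total descendant potentials are related by a finite-dimensional Fourier transform coming from the loop group.
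\end{abstract}

\maketitle

\section{Introduction}

A Frobenius manifold records the genus zero part of a two-dimensional topological field theory~\cite{Dub96}. If it is semisimple and conformal, it determines the theory in all genera~\cite{DZ,Giv,Tel}. Every symmetry of such manifolds therefore acts on the genus expansion, and one would like to know how.

Dubrovin found two kinds of discrete symmetries~\cite[Appendix~B]{Dub96}. The Legendre-type transformations do not change the tau function, see~\cite{DZ,Yang}. The other one is the \emph{inversion symmetry}. It comes from an elementary Schlesinger transformation of the linear ODE attached to the Frobenius manifold~\cite[Remark~4.2]{Dub99}.

Dunin-Barkowski, Shadrin, and Spitz~\cite{DSS} proved that the inversion is given by a Givental element $\exp(zr)$ with $r$ of rank one. Their theorem concerns the genus zero potential without descendants, expanded at $(0,\dots,0,1)$. Basalaev~\cite{Bas} extended it to an action of $SL_2(\CC)$ and computed the potentials without descendants in every genus. For simple elliptic singularities, this action gives the transformation of ancestor potentials found by Milanov and Ruan~\cite{MR}. The genus one $G$-function was treated by Strachan~\cite{Str}, and the inversion for non-flat units is studied in~\cite{BFKPS}.

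In genus zero, descendants are well understood. The inversion is a reciprocal transformation of the principal hierarchy and a Legendre transform of its free energy~\cite{XZ,MS,LXZ}. In higher genera the Legendre transform needs a correction. Liu, Xu, and Zhang conjectured that this correction is a universal function of a single field and its derivatives~\cite[Conjecture~6.5]{LXZ}, and verified this in low genus. As far as we know, the conjecture has remained open.

\subsection{Goals of the paper}
Our first result, Theorem~\ref{thm:inv}, extends the theorem of~\cite{DSS} to the cohomology classes of an arbitrary cohomological field theory with isotropic unit, at every point where the inversion is defined. Neither semisimplicity nor an Euler field is needed. On the total descendant potential the inversion is
\[
\hat\tau=\int e^{-x\hat x/\hbar}\,\tau\,dx ,
\]
where $x$ is the time coupled to the unit and the other times are relabelled.

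The second result, Theorem~\ref{thm:stokes}, covers all Schlesinger transformations, including the resonant ones, and has a converse. Two semisimple conformal Frobenius manifolds have the same Stokes data exactly when their total descendant potentials are related by a finite-dimensional integral of this kind.

The third result, Theorem~\ref{thm:lxz}, proves the conjecture of Liu, Xu, and Zhang and identifies the correction as a sum over graphs without bridges. It gives a closed formula for the inversion of the Dubrovin--Zhang Hamiltonians, which was obtained in~\cite{DSS} only in the dispersionless limit.

We rely on the known principle that a change of polarization acts by a Fourier transform, or equivalently by a sum over graphs. See Aganagic, Bouchard, and Klemm~\cite{ABK} and, for Givental's formalism, Coates and Iritani~\cite{CI}. All our integrals are formal stationary phase expansions.

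\subsection{Organization of the paper}
Section~\ref{sec:giv} proves the form of this principle that we need. Section~\ref{sec:inv} treats the inversion, Section~\ref{sec:schl} the general Schlesinger transformations, and Section~\ref{sec:hier} the conjecture and the hierarchies.

\section{Givental group action as a Gaussian integral}\label{sec:giv}

\subsection{The loop space}
Let $V=\langle e_1,\dots,e_n\rangle$ carry a non-degenerate symmetric form $\eta$. Put
\[
\cH=V((z^{-1})),\qquad \cH_+=V[z],\qquad \cH_-=z^{-1}V[[z^{-1}]],
\]
and write $f=f_++f_-$ accordingly. Points of $\cH_+$ are written $q=\sum q^{\alpha,p}e_\alpha z^p$. We set
\[
\omega(f,f')=\Res_z\eta(f(-z),f'(z)),\qquad \kappa(f)=\tfrac12\,\omega(f_-,f_+),
\]
where $\Res_z$ takes the coefficient of $z^{-1}$.

A matrix series $A(z)$ is \emph{symplectic} if $A(-z)^*A(z)=1$. The letters $S$, $R$, $G$ always denote symplectic series of the following types: $S=1+O(z^{-1})$, $R$ is a polynomial in $z$, and $G$ is a Laurent polynomial. Define
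\[
W_S(q)=\kappa\big(S^{-1}[Sq]_+\big),\qquad
\cE_R=\frac{\eta^{-1}-(R(z)\otimes R(w))\,\eta^{-1}}{z+w}\in\cH_+\otimes\cH_+ .
\]
In coordinates, $W_S=\frac12\sum\Omega_{\alpha,p;\beta,l}\,q^{\alpha,p}q^{\beta,l}$ is the usual quadratic form, with
\[
\sum_{p,l}\Omega_{\alpha,p;\beta,l}\,z^pw^l=\frac{\eta(S(1/z)e_\alpha,S(1/w)e_\beta)-\eta_{\alpha\beta}}{z+w}.
\]
Putting $w=0$, we see that $W_S$ determines $S$.

\subsection{Potentials and cohomological field theories}
A \emph{potential at $q_*\in\cH_+$} is an expression $Z=\exp\sum_{g\ge0}\hbar^{g-1}\cF_g$, where the $\cF_g$ are formal power series in $q-q_*$, taken up to additive constants. It is \emph{stable} if $\cF_0$ has no linear or quadratic terms. For stable $Z$, the Givental action~\cite{Giv} is
\begin{align*}
(Z|S)(q)&=e^{W_S(q)/\hbar}\,Z([Sq]_+),\\
(Z|R)(q)&=\big(e^{\frac\hbar2\cE_R(\p,\p)}Z\big)(Rq).
\end{align*}
The potential $Z|R$ is stable, and $(Z|R)|R'=Z|RR'$. It is the potential denoted by $\hat RZ$ in~\cite{DSS}.

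Let $\Lambda_{g,k}\colon V^{\otimes k}\to H^*(\overline{\mathcal M}_{g,k})$ be a cohomological field theory (CohFT) with flat unit $\one$. Its partition function $Z$, written in the variables $q=t-z\one$, is a stable potential at $-z\one$. A correlator vanishes when its $\psi$-degree exceeds $3g-3+k$. Hence $Z$ can be re-expanded, as a stable potential, at any point of $-z\one+z^2\cH_+$. In accordance with the dilaton equation, we define $Z$ at nonzero multiples of these points by
\begin{equation}\label{eq:dil}
Z(q;\hbar)=Z(aq;a^2\hbar).
\end{equation}

If $R(0)=1$, then $Z|R$ is the partition function of a CohFT $\Lambda|R$ with the same unit and metric~\cite{Tel,PPZ}. Its classes are sums over stable graphs. Vertices carry $\Lambda$, leaves carry $R(\psi)$, edges carry $\cE_R(\psi',\psi'')$, and dilaton leaves carry $\psi(1-R(\psi))\one$.

\subsection{Fourier transforms}
Let $\Phi=\sum\hbar^g\Phi_g(\hat q,y)$ be a formal series at $(\hat q_*,y_*)$, where $y$ ranges over a finite-dimensional space. Suppose that $y_*$ is a non-degenerate critical point of $\Phi_0(\hat q_*,\cdot)$. We then say that $\int e^{\Phi/\hbar}dy$ \emph{is defined}, and mean its stationary phase expansion, which is a potential at $\hat q_*$. We use the standard properties of such integrals~\cite{Eti}: invariance under affine changes of $y$, Wick's formula, and the expansion of the logarithm in connected graphs.

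For a symplectic Laurent polynomial $G$, the space $K_G=[G\cH_-]_+$ is finite-dimensional. Given $\hat q\in\cH_+$ and $y\in K_G$, choose $\hat f\in\cH$ with
\begin{equation}\label{eq:fhat}
\hat f_+=\hat q,\qquad [G\hat f_-]_+=y,
\end{equation}
and put $Q_G(\hat q,y)=\kappa(\hat f)-\kappa(G\hat f)$. Two choices of $\hat f$ differ by some $m\in\cH_-$ with $Gm\in\cH_-$. This changes $2Q_G$ by $\omega(m,\hat f)-\omega(Gm,G\hat f)=0$. So $Q_G$ is a well-defined quadratic form. The \emph{Fourier transform attached to $G$} is
\begin{equation}\label{eq:fou}
(\Fou_G\tau)(\hat q)=\int_{K_G}e^{Q_G(\hat q,y)/\hbar}\,\tau\big([G\hat q]_++y\big)\,dy .
\end{equation}

\begin{theorem}\label{thm:gauss}
Let $Z$ be a stable potential at $s_*$. The integral $\Fou_G(Z|S)$ is defined at some point $\hat q_*$ if and only if there is a factorization $SG=R\hat S$, with $R$ polynomial and $\hat S=1+O(z^{-1})$ both symplectic. In this case $R[\hat S\hat q_*]_+=s_*$, and
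\[
\Fou_G(Z|S)=(Z|R)|\hat S .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
For every $f\in\cH$ we have
\begin{equation}\label{eq:kappa}
\kappa(f)=\kappa(Sf)+W_S(f_+),\qquad \kappa(Rf)=\kappa(f)+\kappa(Rf_-).
\end{equation}
For the first identity, write $f=f^0+m$ with $f^0=S^{-1}[Sf]_+$ and $m=S^{-1}[Sf]_-\in\cH_-$. Then $\kappa(f)=\kappa(f^0)+\frac12\omega(m,f^0)$, and these two terms are $W_S(f_+)$ and $\kappa(Sf)$. The second identity follows from $[Rf]_-=[Rf_-]_-$ and $\omega([Rf_-]_-,Rf_+)=\omega(f_-,f_+)$.

With $\hat f$ as in~\eqref{eq:fhat}, the first identity turns the integrand of $\Fou_G(Z|S)$ into
\begin{equation}\label{eq:integrand}
\exp\Big(\frac{\kappa(\hat f)-\kappa(SG\hat f)}{\hbar}\Big)\,Z\big([SG\hat f]_+\big).
\end{equation}

Suppose that $SG=R\hat S$. Put $h=\hat S\hat f$ and $\xi=[Rh_-]_+$. By~\eqref{eq:kappa},
\begin{gather*}
\kappa(\hat f)-\kappa(SG\hat f)=W_{\hat S}(\hat q)-\kappa(Rh_-),\\
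[SG\hat f]_+=R[\hat S\hat q]_++\xi .
\end{gather*}
For fixed $\hat q$, the map $y\mapsto\xi$ is affine with linear part $y\mapsto[Sy]_+$. This linear map is injective, and its image is $[SG\cH_-]_+=K_R$. So we may integrate over $\xi\in K_R$.

Put $m=[Rh_-]_-$. As $h_-$ runs over $\cH_-$, so does $m$. Since $R^{-1}(\xi+m)\in\cH_-$, we have
\[
\xi=-R[R^{-1}m]_+=\Res_w\frac{m(w)-R(z)R(w)^{-1}m(w)}{w-z}.
\]
The right hand side is the contraction of $\cE_R$ with the linear form $\omega(m,\cdot)$. Thus the symmetric tensor $\cE_R$ has image $K_R$, so it is non-degenerate on that space, and $\kappa(Rh_-)=\frac12\omega(m,\xi)=\frac12\cE_R^{-1}(\xi,\xi)$. The integral becomes
\[
e^{W_{\hat S}(\hat q)/\hbar}\int_{K_R}e^{-\cE_R^{-1}(\xi,\xi)/2\hbar}\,Z\big(R[\hat S\hat q]_++\xi\big)\,d\xi .
\]
Since $Z$ is stable, a point at which its argument equals $s_*$ is critical exactly when $\xi=0$, and it is then non-degenerate. Wick's formula gives $(Z|R)|\hat S$.

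Conversely, suppose that the integral is defined. The space $N=SG\cH_-$ is its own $\omega$-orthogonal complement. Identify $K_G$ with $[N]_+$ by $y\mapsto[Sy]_+$. By~\eqref{eq:integrand} and stability, the Hessian of the phase is $(h_+,h'_+)\mapsto-\omega(h,h'_+)$ for $h,h'\in N$. Its kernel contains $N\cap\cH_+$, so $N\cap\cH_+=0$.

The subspace $N\cap\cH_-$ has codimension $\dim K_G$ in $N$. It has the same codimension in $\cH_-$, where it is the annihilator of $[N]_+$. So the injective projection $N\to\cH_-$ is bijective, that is, $\cH=\cH_+\oplus N$. Hence there is a matrix $\sigma=1+O(z^{-1})$ such that $R=SG\sigma$ is polynomial. The series $R(-z)^*R(z)=\sigma(-z)^*\sigma(z)$ is both polynomial and $1+O(z^{-1})$, so it equals $1$. Take $\hat S=\sigma^{-1}$.
\end{proof}

\section{Inversion transformation in all genera}\label{sec:inv}

Let $\Lambda$ be a CohFT with $\eta(\one,\one)=0$. Choose a basis with $\one=e_1$ and $\eta_{\alpha\beta}=\delta_{\alpha+\beta,n+1}$. Then $b^n=\eta(b,\one)$ for $b\in V$. The operator of~\cite{DSS} is $r(b)=b^n\one$. It is symmetric, and $r^2=0$.

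Give the base point of $\Lambda$ arbitrary flat coordinates $v_0\in V$ with $v_0^n\neq0$. The \emph{shift} $\Lambda^v$ is the family of CohFTs, formal in $v-v_0$, determined by $\Lambda^{v_0}=\Lambda$ and
\begin{equation}\label{eq:shift}
\p_b\Lambda^v_{g,k}(b_1,\dots,b_k)=\pi_*\Lambda^v_{g,k+1}(b_1,\dots,b_k,b).
\end{equation}
Here $\pi$ forgets the last point; see~\cite{PPZ}. The Frobenius potential $F(v)$ has third derivatives $\Lambda^v_{0,3}$. We normalize it by $\p_1F=\frac12\eta(v,v)$. The theory is \emph{homogeneous of charge $d$} if there is an Euler field $E$ with $[E,\one]=-\one$ and
\begin{equation}\label{eq:hom}
(\deg+\mathrm{Lie}_E)\,\Lambda^v_{g,k}=\big((g-1)d+k\big)\Lambda^v_{g,k}.
\end{equation}
Here $\deg$ is the complex cohomological degree, and $\Lambda^v_{g,k}$ is regarded as a tensor field.

Dubrovin's inversion is
\begin{gather*}
\hat v^1=\frac{\eta(v,v)}{2v^n},\qquad \hat v^i=\frac{v^i}{v^n}\quad(1<i<n),\qquad \hat v^n=-\frac1{v^n},\\
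\hat F(\hat v)=(v^n)^{-2}\big(F(v)-\tfrac12v^1\eta(v,v)\big).
\end{gather*}
We recall three facts from~\cite[Appendix~B]{Dub96}. The metric $\hat\eta=(v^n)^{-2}\eta$ has the constant components $\eta_{\alpha\beta}$ in the coordinates $\hat v$. We have $\p/\p\hat v^1=\p/\p v^1$. The tensor of third derivatives of $\hat F$ is $(v^n)^{-2}\Lambda^v_{0,3}$.

A \emph{calibration} is a family of functions $\theta_{\alpha,p}(v)$, $p\ge0$, such that
\[
\theta_{\alpha,0}=\eta(e_\alpha,v),\quad \p_1\theta_{\alpha,p+1}=\theta_{\alpha,p},\quad
\p_\beta\p_\gamma\theta_{\alpha,p+1}=\p_{e_\beta\circ e_\gamma}\theta_{\alpha,p},
\]
where $\circ$ is the Frobenius product, and such that the series $S(v)e_\alpha=\sum_pz^{-p}\grad\theta_{\alpha,p}$ is symplectic. The \emph{total descendant potential} is $\tau=Z|S(v_0)$. Its usual base point is $v_0-z\one$.

Put $\theta_{\alpha,-1}=\eta_{1\alpha}$ and $\theta_{\alpha,p}=0$ for $p<-1$. For $f\in\cH$ write $\theta(f)=\sum f^{\alpha,p}\theta_{\alpha,p}$. Define a symplectic Laurent polynomial $I$ by
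\[
Ie_1=-z^{-1}e_n,\qquad Ie_n=ze_1,\qquad Ie_i=e_i\quad(1<i<n).
\]
In this notation, \cite[Proposition~3.1]{LXZ} says that
\begin{equation}\label{eq:cal}
\hat\theta(f)=\theta(If)/v^n
\end{equation}
is a calibration of $\hat F$. We relate the two sets of times by
\begin{equation}\label{eq:times}
q^{1,p+1}=\hat q^{n,p},\qquad q^{n,p}=-\hat q^{1,p+1},\qquad q^{i,p}=\hat q^{i,p}
\end{equation}
for $p\ge0$ and $1<i<n$. This leaves out only $x=q^{1,0}$ and $\hat x=\hat q^{1,0}$.

\begin{theorem}\label{thm:inv}
Write the tensor fields
\begin{equation}\label{eq:hatL}
\hat\Lambda^v_{g,k}=(v^n)^{2g-2}\Big(\Lambda^v\,\Big|\,\Big(1+\frac{zr}{v^n}\Big)\Big)_{g,k}
\end{equation}
in the frame $\p/\p\hat v^\alpha$, and put $\hat\Lambda=\hat\Lambda^{v_0}$.
\begin{enumerate}
\item[(a)] $\hat\Lambda$ is a CohFT, and its shift to the point $\hat v$ is $\hat\Lambda^v$. Its Frobenius potential is $\hat F$.
\item[(b)] For calibrations related by~\eqref{eq:cal}, the total descendant potentials of $\Lambda$ and $\hat\Lambda$ satisfy
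\begin{equation}\label{eq:main}
\hat\tau(\hat q)=\int e^{-x\hat x/\hbar}\tau(q)\,dx,\qquad
\tau(q)=\int e^{x\hat x/\hbar}\hat\tau(\hat q)\,d\hat x .
\end{equation}
Here $\hat\tau$ is expanded at $\hat v_0-z\one$, and $\tau$ at $(v_0-z\one)/v_0^n$.
\item[(c)] Suppose that $\Lambda$ is homogeneous of charge $d$ and $E(v^n)=(1-d)v^n$. Then $\hat\Lambda$ is homogeneous of charge $2-d$. If $\Lambda$ is also semisimple, then $\tau$ and $\hat\tau$ are the potentials that Givental's formula assigns to $F$ and $\hat F$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
(a) Multiplying the genus $g$ classes of a CohFT by $\lambda^{g-1}$ and its metric by $\lambda^{-1}$ gives a CohFT. Hence each $\hat\Lambda^v$ is a CohFT with metric $\hat\eta$ and unit $\one$. We must prove~\eqref{eq:shift} for this family in the coordinates $\hat v$.

Let $c$ be an independent parameter and put $\Xi=\Lambda^v|(1+czr)$. There are no dilaton leaves, since $r\one=0$. The edge term is $-c\,\one\otimes\one$. Therefore
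\begin{equation}\label{eq:Xi}
\Xi_{g,k}(b_1,\dots,b_k)=\sum_\Gamma\frac{(-c)^{\#\mathrm{edges}}}{|\Aut\Gamma|}\,
\mathrm{gl}_{\Gamma*}\prod_{\nu}\Lambda^v_{g(\nu),k(\nu)} ,
\end{equation}
where $\Gamma$ runs over stable graphs, $\nu$ runs over the vertices of $\Gamma$, and $\mathrm{gl}_\Gamma$ is the gluing map. The $i$th leaf carries $b_i+cb_i^n\psi_i\one$, and each half of an edge carries $\one$. Write $\p_c\Xi=\Xi_{\rm leaf}+\Xi_{\rm edge}$, according to where the derivative falls.

We compute $\pi_*\Xi_{g,k+1}(b_1,\dots,b_k,b)$. A stable graph with $k+1$ leaves arises from a stable graph $\Gamma$ with $k$ leaves in one of three ways. In each case its automorphism group is the stabilizer in $\Aut\Gamma$ of the place where the new leaf is attached. So we may sum over all places with the weight $1/|\Aut\Gamma|$.

\emph{The new leaf is attached to a vertex $\nu$.} Its term $cb^n\psi_{k+1}\one$ multiplies the contribution of $\Gamma$ by $cb^n(2g(\nu)-2+k(\nu))$. The sum over $\nu$ and $\Gamma$ is
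\[
cb^n(2g-2+k)\,\Xi .
\]
For its term $b$, let $D_i$ be the divisor on which the points $i$ and $k+1$ collide. For a set $A$ of leaves at $\nu$,
\[
\prod_{i\in A}\psi_i=\pi^*\prod_{i\in A}\psi_i+\sum_{i\in A}D_i\,\pi^*\!\!\prod_{j\in A\setminus\{i\}}\!\!\psi_j .
\]
By~\eqref{eq:shift}, the first summand produces $\p_b\Xi$, the derivative at fixed $c$. On $D_i$ the insertions $\one$ and $b$ multiply to $b$. So this divisor produces the graph sum in which the $i$th leaf carries
\[
cb_i^nb=cb_i^n\,(b+cb^n\psi_i\one)-c^2b^n\,(b_i^n\psi_i\one).
\]
The sum over $i$ is $c\sum_ib_i^n\,\Xi(\dots,b,\dots)-c^2b^n\,\Xi_{\rm leaf}$, with $b$ in the $i$th slot.

\emph{The new leaf is on a new trivalent genus zero vertex inserted in the $i$th leaf.} The $\psi$-classes vanish at this vertex, and there is one more edge. We get $-c\,\eta(b,b_i)\,\Xi(\dots,\one,\dots)$.

\emph{The new leaf is on such a vertex inserted in an edge.} The factor $-c$ of that edge becomes $c^2b^n$. The sum is $-c^2b^n\,\Xi_{\rm edge}$.

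Altogether,
\begin{multline}\label{eq:push}
\pi_*\Xi(b_1,\dots,b_k,b)=\big(\p_b-c^2b^n\p_c+(2g-2)cb^n\big)\,\Xi(b_1,\dots,b_k)\\
+\sum_i\Xi\big(\dots,c\,(b^nb_i+b_i^nb-\eta(b,b_i)\one),\dots\big).
\end{multline}
Now put $c=1/v^n$. Then $\p_b-c^2b^n\p_c$ is the total derivative along $b$, and $(2g-2)cb^n$ is the logarithmic derivative of $(v^n)^{2g-2}$. On constant vector fields, the Levi-Civita connection of $\hat\eta=(v^n)^{-2}\eta$ is
\[
\hat\nabla_bb_i=-c\,\big(b^nb_i+b_i^nb-\eta(b,b_i)\one\big).
\]
So~\eqref{eq:push} reads $\pi_*\hat\Lambda^v(\dots,b)=\hat\nabla_b\hat\Lambda^v$. This is~\eqref{eq:shift} in the flat coordinates $\hat v$. Finally, $\hat\Lambda^v_{0,3}=(v^n)^{-2}\Lambda^v_{0,3}$, so the Frobenius potential is $\hat F$.

(b) The matrix $J=(v^n)^{-1}\p v/\p\hat v$ is orthogonal, and the gradient in the coordinates $\hat v$ is $v^nJ^{-1}\grad$. We have $\grad v^n=\one$ and $\theta(f)\one=r\grad\theta(zf)$. So by~\eqref{eq:cal} the gradient of $\hat\theta(f)$ is
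\[
J^{-1}\Big(\grad\theta(If)-\frac r{v^n}\grad\theta(zIf)\Big).
\]
Since $Sf=\sum_{k\in\mathbb Z}z^k\grad\theta(z^{-k}f)$, this gives $\hat S=J^{-1}(1-zr/v^n)SI$. Equivalently,
\begin{equation}\label{eq:fact}
SI=R\hat S,\qquad R=\Big(1+\frac{zr}{v^n}\Big)J .
\end{equation}
Take $v=v_0$ and put $a=v_0^n$. Then $R(-z\one)=-z\one/a$, and~\eqref{eq:dil} gives
\[
(Z|R)(q;\hbar)=\big(Z|(1+zr/a)\big)(aJq;a^2\hbar).
\]
As $aJ=\p v/\p\hat v$, this is the partition function $\hat Z$ of $\hat\Lambda$. Apply Theorem~\ref{thm:gauss} to~\eqref{eq:fact} and to $\hat SI^{-1}=R^{-1}S$. We obtain $\hat\tau=\Fou_I\tau$ and $\tau=\Fou_{I^{-1}}\hat\tau$ at the stated base points.

It remains to write out these integrals. We have $K_I=K_{I^{-1}}=\CC e_1$. Take $\hat f=\hat q+xe_n/z$. Then $I\hat f=q-\hat xe_n/z$, where $q^{1,0}=x$ and~\eqref{eq:times} holds. Hence $\kappa(\hat f)=-x\hat x/2$ and $\kappa(I\hat f)=x\hat x/2$. So $Q_I=-x\hat x$ and $Q_{I^{-1}}=x\hat x$.

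(c) We compute weights for $\deg+\mathrm{Lie}_E$ in~\eqref{eq:Xi} with $c=1/v^n$. The weights of $\psi$, $\one$, $v^n$ are $1$, $-1$, $1-d$. So the leaf operator $\psi r/v^n$ has weight $0$. An edge has weight $1-2-(1-d)=d-2$, where the $1$ comes from the gluing map. By~\eqref{eq:hom}, the vertices of a graph with $m$ edges have total weight $(g-1-m)d+k+2m$. Thus $\Xi_{g,k}$ has weight $(g-1)d+k$, and $\hat\Lambda^v_{g,k}$ has weight $(g-1)(2-d)+k$.

The inversion does not change the product on tangent spaces, so it preserves semisimplicity. By Teleman's theorem~\cite{Tel}, a semisimple homogeneous CohFT with flat unit is determined by its Frobenius manifold and is given by Givental's formula. This proves the last claim.
\end{proof}

\begin{remark}
At $v_0=(0,\dots,0,1)$ we have $J=1$ and $\hat\Lambda=\Lambda|\exp(zr)$. The last sentence of (a) is then the main theorem of~\cite{DSS}. Integrating~\eqref{eq:hatL} over $\overline{\mathcal M}_{1,1}$ shows that the genus one potential changes by $(\frac n{24}-\frac12)\log v^n$, as in~\cite{Str}. The edge and leaf terms of~\eqref{eq:Xi} also occur in the holomorphic anomaly equation of Oberdieck and Pixton~\cite{OP}.
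\end{remark}

\section{General Schlesinger transformations}\label{sec:schl}

Consider a calibrated conformal Frobenius manifold in the sense of~\cite{Dub99}, at a point where the eigenvalues $u_1,\dots,u_n$ of $E\circ$ are distinct. The normalized idempotents identify the tangent space with $\CC^n$ and its standard form, uniquely up to order and signs. Put $U=\mathrm{diag}(u_i)$ and $\zeta=1/z$, and let $\mu=1-\frac d2-\nabla E$. We use the following facts from~\cite{Dub99} about the equation
\[
\p_\zeta Y=(U+\mu/\zeta)\,Y .
\]
\begin{itemize}
\item It has a unique formal solution $\sR(z)e^{U/z}$ with $\sR=1+O(z)$. The series $\sR$ is symplectic.
\item A generic line through the origin determines two sectors, of opening slightly larger than $\pi$, which cover $\CC^*$. On them there are unique solutions $Y_\pm$ with $Y_\pm e^{-U/z}\sim\sR$ as $z\to0$. On the two overlaps, $Y_-^{-1}Y_+$ equals the \emph{Stokes matrix} $\Sigma$ and its transpose.
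\item The conformal calibration $S$ is entire in $\zeta$, and $Y_\pm=S\zeta^\mu\zeta^\rho C_\pm$ for constant matrices $\rho$ and $C_\pm$.
\end{itemize}
We call $(U,\Sigma)$ the \emph{Stokes data}.

In our notation, Givental's formula~\cite{Giv} is
\[
Z=Z_{\rm KW}^{\otimes n}\,|\,\sR^{-1},\qquad \tau=Z|S ,
\]
where $Z_{\rm KW}$ is the Kontsevich--Witten potential. The bound on $\psi$-degrees makes the action of power series in $z$ well defined here, with the same composition rule.

Expand $\log Z$ in $\hbar$ and the $q^{i,0}$. Apart from a logarithm in genus one, the coefficients are polynomials in the $1/q^{i,1}$ and the $q^{i,p}$ with $p\ge2$; see~\cite{CI}. So $Z$ is a stable potential at every point of $z\cH_+$ where all $q^{i,1}\ne0$. We call these points, and the corresponding base points of $\tau$, \emph{regular}. The usual base point is regular.

\begin{theorem}\label{thm:stokes}
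For two such pointed Frobenius manifolds of dimension $n$, the following are equivalent.
\begin{enumerate}
\item[(i)] For suitable order and signs of the frames, $U=\hat U$ and $\Sigma=\hat\Sigma$ with respect to a common line.
\item[(ii)] $SG=R\hat S$ for a symplectic Laurent polynomial $G$ and a symplectic polynomial $R$.
\item[(iii)] $\hat\tau=\Fou_G\tau$ at some regular base points, for a symplectic Laurent polynomial $G$.
\end{enumerate}
In this case, in the frames of \textup{(i)}, the series $R=\sR\hat\sR^{-1}$ is a polynomial and $\hat Z=Z|R$. Moreover, \textup{(iii)} holds with $G=S^{-1}R\hat S$ at every regular base point of $\hat\tau$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:stokes}]
Assume (i). We begin with the classical construction of Schlesinger transformations~\cite{JM}. The functions $Y_\pm\hat Y_\pm^{-1}$ glue to a holomorphic function $R$ on $\CC^*$. It is asymptotic to $\sR\hat\sR^{-1}$ at $z=0$, so it is holomorphic there with this Taylor series. It has polynomial growth at $z=\infty$. Hence it is a symplectic polynomial. The symplectic function
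\[
G=S^{-1}R\hat S=\zeta^\mu\zeta^\rho\,C_\pm\hat C_\pm^{-1}\,\zeta^{-\hat\rho}\zeta^{-\hat\mu}
\]
is holomorphic on $\CC^*$ and has polynomial growth at both ends. So it is a Laurent polynomial, which proves (ii).

Next, $\hat Z=Z_{\rm KW}^{\otimes n}|\sR^{-1}R=Z|R$. Since $R(0)=1$, multiplication by $R$ preserves regular points. Theorem~\ref{thm:gauss} gives (iii) and the final assertions.

Assume (iii). By Theorem~\ref{thm:gauss} there is a factorization $SG=RS'$, and $\hat Z|\hat S=(Z|R)|S'$. Both $\hat Z$ and $Z|R$ are stable. Comparing the quadratic terms in genus zero gives $W_{\hat S}=W_{S'}$. So $S'=\hat S$, which proves (ii).

Assume (ii), and choose a line that is generic for both equations. Put $A=\sR^{-1}R\hat\sR$ and
\[
B_\pm=Y_\pm^{-1}R\hat Y_\pm=C_\pm^{-1}\zeta^{-\rho}\zeta^{-\mu}\,G\,\zeta^{\hat\mu}\zeta^{\hat\rho}\hat C_\pm .
\]
Then $e^{U/z}B_\pm e^{-\hat U/z}\sim A$ as $z\to0$ in the respective sectors. The entries of $B_\pm$ are finite linear combinations of functions $z^\lambda\log^kz$. If such a combination is $O(z^N)$ in an open sector, it involves only exponents with $\operatorname{Re}\lambda\ge N$.

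Suppose that $u_i\ne\hat u_j$. Each sector has opening greater than $\pi$, so it contains an open subsector where $e^{(u_i-\hat u_j)/z}$ grows exponentially. There $(B_\pm)_{ij}$ is exponentially small. Hence $(B_\pm)_{ij}=0$ and $A_{ij}=0$.

The matrix $A$ is invertible, the $u_i$ are distinct, and so are the $\hat u_j$. After reordering we therefore have $U=\hat U$, and $A$ and $B_\pm$ are diagonal. Now $B_\pm\sim A$, so the same fact about exponents shows that $A$ is a polynomial and $B_\pm=A$. Since $A(-z)A(z)=1$, its diagonal entries are $\pm1$. After a change of signs, $A=1$ and $Y_\pm=R\hat Y_\pm$. Thus $\Sigma=\hat\Sigma$.
\end{proof}

The number of integrations in~\eqref{eq:fou} is the number of inversions needed to build $G$. This is a form of the Bruhat decomposition, and we include a direct proof. Let $n\ge2$, and define $I$ using any basis with $\eta_{\alpha\beta}=\delta_{\alpha+\beta,n+1}$.

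\begin{proposition}\label{prop:length}
Every symplectic Laurent polynomial is a product $G=g_0Ig_1\cdots Ig_\ell$, where the $g_j$ are symplectic polynomials in $z^{-1}$. The least possible $\ell$ is $\dim K_G$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:length}]
We have $K_{GG'}\subset K_G+[GK_{G'}]_+$. Also $\dim K_I=1$, and $K_G=0$ exactly when $G$ is a polynomial in $z^{-1}$. This gives $\ell\ge\dim K_G$.

Suppose that $K_G\neq0$ and put $N=G\cH_-$. Since $z^{-1}N\subset N$, there is $f=b+O(z^{-1})$ in $N$ with $0\ne b\in V$. Then
\begin{equation}\label{eq:iso}
\eta(b,b)=\omega(f,z^{-1}f)=0 .
\end{equation}
Let $\cH_-^0\subset\cH_-$ consist of the series with no $z^{-1}e_n$ term. Multiply $G$ on the left by an orthogonal matrix to make $b=e_1$. Then multiply by a suitable $1+\lambda z^{-1}\eta(e_n,\cdot)e_n$ to make $f\in e_1+\cH_-^0$.

Now $N\cap\cH_-$ is orthogonal to $f$, so it lies in $\cH_-^0$. Since $I\cH_-=\CC e_1\oplus\cH_-^0$, the space $N\cap I\cH_-$ contains $(N\cap\cH_-)\oplus\CC f$. Hence
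\[
\dim K_{I^{-1}G}=\dim N/(N\cap I\cH_-)<\dim N/(N\cap\cH_-)=\dim K_G,
\]
and we conclude by induction.
\end{proof}

\begin{remark}
By~\eqref{eq:iso}, a transform $\Fou_G$ can be an integral over $x$ alone only if $\eta(\one,\one)=0$. In this sense the hypothesis of Section~\ref{sec:inv} is necessary. Theorems~\ref{thm:gauss} and~\ref{thm:stokes} do not use it.
\end{remark}

\section{Consequences for integrable hierarchies}\label{sec:hier}

We return to the inversion. Write $\cF=\hbar\log\tau$ and $\hat\cF=\hbar\log\hat\tau$. Following~\cite{LXZ}, consider the Legendre transform
\begin{equation}\label{eq:leg}
\tilde\cF(\hat q)=\cF-x\,\p_x\cF,\qquad \hat x=\p_x\cF,
\end{equation}
with the other times related by~\eqref{eq:times}.

In the setting of~\cite{LXZ}, the Frobenius manifold is semisimple and conformal, with $E(v^n)=(1-d)v^n$. We work where the $u_i$ are distinct. We need the following facts about the Dubrovin--Zhang free energies $F_g(v,v_x,\dots)$, see~\cite[Section~3.10]{DZ} and~\cite{Giv}.
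\begin{itemize}
\item $F_1$ is the sum of $\frac1{24}\log\det(v_x\circ)$ and a function of $v$.
\item For $g\ge2$, the function $F_g$ depends on finitely many derivatives and is analytic wherever $v_x$ is invertible. It is normalized to be homogeneous of degree $2g-2$, where $\p_x^kv$ has degree $k$.
\item Givental's potential has $\cF_g=F_g(v,v_x,\dots)$ for $g\ge1$, up to constants. Here $v$ is the solution of the principal hierarchy with free energy $\cF_0$, so that $\eta(e_\alpha,v)=\p_x\p_{\alpha,0}\cF_0$.
\end{itemize}

Now take any solution $v$ of the principal hierarchy with $v_x$ invertible and $v^n\ne0$, and let $\cF_0$ be its free energy. By~\cite[Section~3]{LXZ}, the Legendre transform $\hat\cF_0$ of $\cF_0$ is the free energy of the solution $\hat v$ of the inverted principal hierarchy, and $\p_x=v^n\p_{\hat x}$. For such a solution we put
\begin{equation}\label{eq:pair}
\begin{aligned}
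\cF&=\cF_0+\sum_{g\ge1}\hbar^gF_g(v,v_x,\dots),\\
\hat\cF&=\hat\cF_0+\sum_{g\ge1}\hbar^g\hat F_g(\hat v,\hat v_{\hat x},\dots).
\end{aligned}
\end{equation}
The conjecture of Liu, Xu, and Zhang says that $\tilde\cF-\hat\cF=\sum_{g\ge1}\hbar^g\cG_g$, where the $\cG_g$ depend only on
\[
\hat w=\p_{\hat x}^2\hat\cF
\]
and its $\hat x$-derivatives, are differential polynomials for $g\ge2$, and are the same for all Frobenius manifolds.

Write $w_k$ for the $k$th derivative of $w$. Put $\cG_1=-\frac12\log w$ and, for $g\ge2$,
\[
\cG_g=\sum_\Gamma\frac{(-1/w)^{\#\mathrm{edges}}}{|\Aut\Gamma|}\prod_{\nu}w_{\mathrm{val}(\nu)-2}.
\]
The sum is over connected graphs with first Betti number $g$, all valences at least $3$, and no bridge (an edge whose removal disconnects the graph). Loops and multiple edges are allowed. For example (compare the low genus terms in~\cite{LXZ}),
\begin{align*}
\cG_2&=\frac{w_2}{8w^2}-\frac{w_1^2}{12w^3},\\
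\cG_3&=-\frac{w_4}{48w^3}+\frac{w_1w_3+w_2^2}{12w^4}-\frac{w_1^2w_2}{4w^5}+\frac{5w_1^4}{48w^6}.
\end{align*}
Let $\cG(w)=\sum_{g\ge1}\hbar^g\cG_g$.

\begin{theorem}\label{thm:lxz}
The identity
\begin{equation}\label{eq:lxz}
\tilde\cF=\hat\cF+\cG(\hat w)
\end{equation}
holds in each of the following situations:
\begin{enumerate}
\item[(a)] for the total descendant potentials of any CohFT with isotropic unit and its inversion, up to additive constants;
\item[(b)] for every pair~\eqref{eq:pair}, up to an additive constant in genus one.
\end{enumerate}
In particular, the conjecture of Liu, Xu, and Zhang holds.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lxz}]
(a) We apply the classical description of the effective action by one-particle irreducible graphs (see~\cite{Eti}) to the second integral in~\eqref{eq:main}. Here is the argument.

Expand the phase around $\hat x=y$, where $y$ is any formal series in the times and $\hbar$ whose constant term is the base value of $\hat x$. We obtain
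\[
\cF=xy+\hat\cF(y)-\frac\hbar2\log\hat w(y)+\sum_\Gamma\frac{\hbar^{b_1(\Gamma)}}{|\Aut\Gamma|}\,\mathrm{wt}(\Gamma).
\]
The sum is over connected graphs with at least one edge and no bivalent vertices. An edge has weight $-1/\hat w$. A vertex of valence $k\ge3$ has weight $\hat w_{k-2}$, and a univalent vertex has weight $x+\hat\cF'(y)$. The graphs without bridges, together with the logarithm, give $\cG(\hat w(y))$.

Cutting all bridges presents every other graph as a tree, with at least one edge, whose vertices are pieces without bridges. For a fixed tree, the sum over pieces factorizes over its vertices. The factor at a univalent vertex of the tree is the sum over pieces with one leg, which is
\begin{equation}\label{eq:crit}
x+\p_y\big(\hat\cF(y)+\cG(\hat w(y))\big).
\end{equation}
Indeed, differentiating a vertex weight attaches a leg to that vertex. The identity $\p_y(-1/\hat w)=\hat w_1/\hat w^2$ attaches a leg to the middle of an edge. The derivative of the logarithm gives the loop with one leg.

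Since $\hat w$ is invertible, we can choose $y$ so that~\eqref{eq:crit} vanishes. Every tree with an edge has a univalent vertex, so all these trees drop out. Thus $\cF=xy+\hat\cF(y)+\cG(\hat w(y))$. Differentiating in $x$, and using again that~\eqref{eq:crit} vanishes, we get $\p_x\cF=y$. This is~\eqref{eq:lxz}.

(b) For $g\ge1$, let $\Delta_g$ be the coefficient of $\hbar^g$ in $\tilde\cF-\hat\cF-\cG(\hat w)$. The function $\tilde\cF$ is the critical value of $\cF-x\hat x$. Expand it around the critical point for $\hbar=0$. Its coefficient of $\hbar^g$ is a finite sum over trees of total genus $g$, with edges $-1/v^n$ and vertices $\p_x^k\cF_h$, where $k\ge3$ if $h=0$. Such a vertex is a function of the jet of $v$. It has degree $2h-2+k$, except for $F_1$ itself.

Use $\p_x=v^n\p_{\hat x}$, and expand $\cG(\hat w)$ in $\hbar$ in the same way. We see that $\Delta_g$ is a function of a finite jet of $\hat v$ which does not depend on the solution. It is analytic where $\hat v_{\hat x}$ is invertible, with a choice of logarithms if $g=1$. For $g\ge2$ it is homogeneous of degree $2g-2$.

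Fix $v_0$, and let $\Lambda$ be the homogeneous CohFT of $F$ at $v_0$. By Theorem~\ref{thm:inv}(c), the potentials in (a) form a pair~\eqref{eq:pair}. Here we use that the rescaling~\eqref{eq:dil} replaces the solution $v(q)$ by $v(aq)$, and preserves the form~\eqref{eq:pair} by homogeneity of the $F_g$. So $\Delta_g$ is constant along this particular solution.

Use the variables $s=[\hat S\hat q]_++z\one$, which vanish at the base point. In the genus zero theory $\hat\Lambda$, consider the correlator of $e_\alpha$, $e_\beta\psi^p$, and $k+1$ units. It equals $\eta_{\alpha\beta}\int_{\overline{\mathcal M}_{0,k+3}}\psi^p=\eta_{\alpha\beta}\delta_{pk}$. Therefore
\[
\p_{\hat x}^k\hat v^\alpha=\delta_{k0}\,\hat v_0^\alpha+\delta_{k1}\delta^\alpha_1+s^{\alpha,k}+O(s^2).
\]
So the jets of this solution fill a formal neighbourhood of $(\hat v_0,\one,0,\dots)$, and the Taylor series of $\Delta_g$ at that jet is constant. Over a small ball around $\hat v_0$, the jets with $\hat v_{\hat x}$ invertible form a connected set. Hence $\Delta_g$ is constant there. For $g\ge2$ it vanishes by homogeneity. Since $v_0$ was arbitrary, the proof is complete.
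\end{proof}

The Hamiltonian densities of the Dubrovin--Zhang hierarchy are $h_{\alpha,p}=\p_x\p_{\alpha,p}\cF$, and its dependent variables are the $h_{\alpha,0}$. Put $w=h_{1,0}$. Define $h(f)$ as we defined $\theta(f)$, with the same convention for negative $p$.

\begin{proposition}\label{prop:ham}
In both situations of Theorem~\ref{thm:lxz}, under the reciprocal transformation $d\hat x=\sum h_{\alpha,p}\,dq^{\alpha,p}$ we have
\[
\hat h_{\alpha,p}+\frac{\p^2\cG(\hat w)}{\p\hat x\,\p\hat q^{\alpha,p}}=\frac{h(Ie_\alpha z^p)}{w},\qquad p\ge0 .
\]
In particular, $\hat w+\p_{\hat x}^2\cG(\hat w)=-1/w$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:ham}]
By~\eqref{eq:leg} we have $\p_{\hat x}\tilde\cF=-x$. So by~\eqref{eq:lxz} the left hand side equals $-\p x/\p\hat q^{\alpha,p}$. Differentiate $\hat x=\p_x\cF$ and use~\eqref{eq:times}. For $(\alpha,p)\ne(1,0)$ we get $h(Ie_\alpha z^p)/w$. For $(\alpha,p)=(1,0)$ we get $-1/w$, and $h(Ie_1)=-1$.
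\end{proof}

\begin{remark}
At $\hbar=0$ this is the dispersionless formula~\eqref{eq:cal}. To all orders, the inversion acts on the hierarchy by a reciprocal transformation followed by a normal Miura transformation. The generator $\cG$ of the latter depends neither on the theory nor on its rank.
\end{remark}

\end{document}
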